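\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\tS{{\widetilde\Sigma}}
\def\eps{\varepsilon}

\title[Plabic graphs on oriented surfaces]{Plabic graphs on oriented surfaces and their classification up to square moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Postnikov and Thurston, a reduced plabic graph in the disk is determined up to square moves by the endpoints of its zig-zag strands. The corresponding classification on the torus is due to Goncharov--Kenyon and Galashin--George. In this paper we solve the problem on all surfaces with boundary and on all closed surfaces of genus $g\ge2$, assumed compact and oriented.

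More precisely, working with Thurston's triple diagrams, we prove the following:

1) On a surface with boundary, two reduced plabic graphs are related by moves if and only if their strands are homotopic;

2) On a closed surface of genus $g\ge 2$ there is exactly one further invariant, the difference between the numbers of black and white vertices. On reduced triple diagrams with prescribed strands it takes every value in one residue class modulo $2g-2$;

3) An arbitrary diagram can be simplified to one of minimal size without ever increasing its size. We determine all move equivalence classes of minimal diagrams, including those with non-primitive or contractible strands.

As a consequence, the family of dimer partition functions parametrized by a reduced graph on a surface depends only on these topological data, just as a positroid cell depends only on a permutation.
\end{abstract}

\maketitle
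\tableofcontents

\section{Introduction}

Plabic graphs were introduced by Postnikov \cite{Pos} to parametrize the cells of the totally non-negative Grassmannian. Their theory in the disk rests on one combinatorial theorem, found by Postnikov and, in the language of triple diagrams, by Thurston \cite{Thu}; see \cite{FWZ} for a detailed account. It says that every graph can be simplified to a reduced one by local transformations, and that two reduced graphs are connected by square moves exactly when their strands have the same endpoints. This is what attaches a cluster structure to a permutation rather than to a particular graph.

Abenda and Grinevich \cite{AG} treat a plabic network as an amalgamation, in the sense of Fock and Goncharov \cite{FG}, of small positive Grassmannians. They follow its edge vectors through all of Postnikov's moves, and they ask how the construction extends to surfaces with boundary. Boundary measurements on surfaces have been defined in \cite{GSV,LP,Mac}, and bipartite graphs on surfaces provide cluster charts on moduli spaces of sheaves \cite{STWZ}. Each of these theories has to decide which graphs describe the same object, and so needs the Postnikov--Thurston theorem beyond the disk.

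This has been achieved in two main cases. On the torus, Goncharov and Kenyon \cite{GK} showed that minimal graphs are governed by a convex lattice polygon. Galashin and George \cite{GG} then classified all move-reduced toric graphs which have a perfect matching, by a decorated polygon and a modular invariant. On decorated surfaces, Goncharov \cite{Gon} proved move equivalence for ideal webs, a family of graphs whose strands are parallel to the boundary. Reduced graphs on the cylinder are studied in \cite{Che}. To our knowledge no classification was available for general strands on a surface with boundary, or on any closed surface of genus at least two. For ordinary systems of curves, monotone simplification by Reidemeister moves is known \cite{HS,dGS}. Those results do not apply here, because Reidemeister moves destroy the alternating property of the strands.

\smallskip

In this paper we give the classification in all these cases. The sphere needs no discussion, since every diagram on it lies in a disk. Our method is to undo an amalgamation. We cut the surface along walls and move triple points across the walls until the strands meet each wall in a canonical order, namely the order of their starting points in the universal cover. The argument is used twice. Cutting along arcs reduces surfaces with boundary to the disk. Cutting along one well chosen closed curve reduces closed surfaces to surfaces with boundary. On a closed curve the two families of strands that cross it in opposite directions can still be shifted against each other, and this shift is the additional invariant.

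Several ingredients come from earlier work. Cutting the surface open in order to apply Thurston's theorem is the strategy of \cite{GK,Gon,GG}. The link between parallel strands and conjugacy classes of permutations is taken from \cite{GG}, and the cyclic shift argument in Lemma~\ref{lem:bundle} is the symmetric group case of a theorem of Geck and Pfeiffer \cite{GP}. That square moves are Legendrian isotopies is observed in \cite{STWZ}. Lemma~\ref{lem:order}, which is needed only to distinguish diagrams with non-primitive strands, is a variant of a result of Traynor \cite{Tra}; we deduce it from \cite{GKS}.

\smallskip

\paragraph{\textbf{Main results and plan of the paper}}
In Section~\ref{sec:def} we define triple diagrams on a surface and their type, and we state the classification (Theorem~\ref{thm:main}). In Section~\ref{sec:disk} we recall Thurston's theorem and extract from it the four properties that a piece of the surface must have. Section~\ref{sec:walls} is the core of the paper: it brings every irreducible diagram to a standard form with respect to a system of walls (Proposition~\ref{prop:standard}). The proof of the classification is completed in Section~\ref{sec:proof}. In Section~\ref{sec:plabic} we return to graphs. We express the invariant of closed surfaces by the numbers of black and white vertices, classify reduced plabic graphs (Corollary~\ref{cor:plabic}), and draw the consequence for weighted networks.

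\section{Plabic graphs and triple diagrams on surfaces}\label{sec:def}

Throughout the paper $\Sigma$ is a compact connected oriented surface other than the sphere and the torus, $\tS$ is its universal cover and $\Gamma$ is the group of deck transformations. After adding the ideal points we regard $\tS$ as a closed disk. If $\Sigma$ is closed, we fix a hyperbolic metric on it.

\begin{definition}\textbf{Triple diagrams.}
Consider a finite system of oriented immersed curves on $\Sigma$, called \emph{strands}, each of which is closed or ends transversally on $\partial\Sigma$, all endpoints being distinct. A \emph{numbering} is a locally constant integer function on their complement which increases by one when a strand is crossed from right to left.

A \emph{diagram} $D$ is such a system whose multiple points are all transverse triple points, together with a numbering $\nu_D$ with values in $\{0,1\}$. The regions where $\nu_D=1$ are the \emph{faces}, and the others are the \emph{black regions}. The \emph{size} of $D$ is the number of its triple points plus the number of its strands.
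\end{definition}

Incoming and outgoing strands then alternate around each triple point and along $\partial\Sigma$. We do not require the regions to be disks. Diagrams are considered up to isotopies fixing $\partial\Sigma$.

\begin{definition}\label{def:moves}\textbf{Moves and reductions \cite{Thu}.}
The following transformations take place inside an embedded disk and preserve the connections between the endpoints on its boundary.
\begin{enumerate}
\item The \emph{move} ($2\leftrightarrow2$). Two horizontal strands of opposite directions cross twice and bound an empty bigon, and one vertical strand passes through each of the two crossings. This picture is replaced by the one in which the horizontal and the vertical pairs have exchanged their roles.
\item The \emph{reductions}. A triple point with an empty monogon attached to it is replaced by two disjoint arcs, or a simple closed strand bounding an empty disk is deleted.
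\end{enumerate}
Two diagrams are \emph{equivalent} if they are related by moves. A diagram is \emph{irreducible} if no reduction applies to any diagram equivalent to it.
\end{definition}

Moves preserve the size and reductions decrease it. The restriction of an irreducible diagram to a subsurface is irreducible.

\begin{definition}\textbf{Reduced diagrams.}
By a \emph{lift} we mean a lift of a strand to $\tS$. A diagram is \emph{reduced} if no lift is closed, no lift meets itself, and no two lifts form a \emph{parallel bigon}, that is, pass through two common points in the same order.
\end{definition}

\begin{remark}\label{rem:dict}\textbf{The dictionary with plabic graphs.}
By a plabic graph on $\Sigma$ we mean an embedded bipartite graph $G$ whose boundary vertices are black and univalent, whose internal black vertices have degree at least two, and whose white vertices are trivalent. White vertices of higher degree are split by Postnikov's moves (M2) and (M3). Draw the three zig-zag paths around each white vertex through that vertex. This gives a diagram $D(G)$ with a triple point for each white vertex and a black disk for each black vertex, and $G$ is recovered from $D(G)$. We call $G$ reduced if $D(G)$ is; this is the minimality condition of \cite{GK}.

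Moves do not change the topology of the regions. For reduced graphs, a move at a black bigon is the flip of two white vertices, and a move at a face is the square move (M1), up to (M2) and (M3). These statements are local, and so they are the same as in the disk \cite{FWZ,GG}.
\end{remark}

On a closed surface the homotopy classes of the strands do not suffice to describe a diagram. Let $s$ be a lift of a non-contractible strand, and let $s^*$ be the geodesic with the same ideal endpoints. Denote by $\eps_s$ the numbering of $s$ in $\tS$ which equals $1$ far to the left of $s$ and $0$ far to its right, and define $\eps_{s^*}$ in the same way. If $s$ is a lift of a contractible strand, let $\eps_s$ be its winding number and put $\eps_{s^*}=0$. The \emph{level} of $D$ is
\begin{equation}\label{eq:level}
\varphi_D=\nu_D-\sum_s(\eps_s-\eps_{s^*}),
\end{equation}
where the sum runs over all lifts. The sum is locally finite and $\Gamma$-invariant, and $\varphi_D$ is a numbering of the closed geodesics homotopic to the strands, counted with multiplicities. Two numberings of these geodesics differ by an integer, so the level is one additional integer parameter.

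\begin{definition}\textbf{The type of a diagram.}
Let $\mathcal C$ be the multiset of homotopy classes of the strands of $D$, where arcs are taken with fixed endpoints and contractible closed strands are omitted.
\begin{enumerate}
\item If $\partial\Sigma\ne\emptyset$, the \emph{type} of $D$ is the pair $(\mathcal C,\nu_D|_{\partial\Sigma})$. An abstract pair $(\mathcal C,\nu_\partial)$, with $\nu_\partial$ taking values in $\{0,1\}$, is \emph{admissible} if curves in the classes $\mathcal C$ have a numbering which extends $\nu_\partial$.
\item If $\Sigma$ is closed, the \emph{type} of $D$ is the pair $(\mathcal C,\varphi_D)$. An abstract pair $(\mathcal C,\varphi)$ is \emph{admissible} if $\varphi$ is a numbering of the geodesics in the classes $\mathcal C$.
\end{enumerate}
\end{definition}

The type of a diagram is admissible. It is preserved by moves and reductions, since they change neither $\nu_D$ nor the functions $\eps_s$ outside the disks in which they take place.

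A non-contractible closed strand is homotopic to $c^a$ for a unique primitive oriented class $c$ and a unique $a\ge1$. We call $a$ its \emph{multiplicity}, and we call the strand \emph{multiple} if $a\ge2$. A \emph{decoration} of a type arranges, for each primitive class $c$, the multiplicities of the positive powers of $c$ in $\mathcal C$ into a sequence $(a_1,\dots,a_r)$. A type without multiple strands has exactly one decoration.

\begin{theorem}\label{thm:main}\textbf{Classification of diagrams.}
\begin{enumerate}
\item Every diagram can be transformed by moves and reductions into an irreducible one. A diagram is irreducible if and only if it has the smallest size among the diagrams of its type.
\item Every admissible type occurs, and the equivalence classes of irreducible diagrams of that type are in bijection with its decorations.
\item A diagram is reduced if and only if it is irreducible and has no contractible or multiple closed strand.
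\item If an irreducible diagram has a contractible closed strand, then $\Sigma$ is closed and this is the only strand.
\end{enumerate}
In particular, two reduced diagrams are equivalent if and only if they have the same type.
\end{theorem}

\begin{example}
Draw five disjoint core circles of alternating orientations in an annulus. Insert one triple point, either on the first three circles or on the last three. The two diagrams have the same type, and neither admits a move or a reduction. They represent the decorations $(2,1)$ and $(1,2)$.
\end{example}

\section{Diagrams in the disk}\label{sec:disk}

In this Section we collect what is needed from the planar theory. A diagram in the disk is \emph{connected} if its union with the boundary circle is connected. Its \emph{matching} is the bijection from incoming to outgoing endpoints defined by the strands.

\begin{theorem}\label{thm:thurston}\textbf{Thurston's theorem \cite{Thu}.}
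Fix alternating incoming and outgoing points on the boundary of a disk.
\begin{enumerate}
\item Every matching is realized by a reduced diagram, and any two reduced diagrams with the same matching are equivalent.
\item A connected diagram is reduced if and only if it has the fewest triple points among the diagrams with its matching.
\item Every connected diagram can be transformed into a reduced one by moves and reductions.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:reduced}
On any $\Sigma$, moves preserve reducedness, and reduced diagrams are irreducible. In the disk, irreducible diagrams are reduced.
\end{lemma}

\begin{proof}
A move lifts to a locally finite family of moves in disjoint disks of $\tS$. A closed lift, a monogon or a parallel bigon created by them would lie in a large disk $\Delta\subset\tS$ whose boundary avoids these disks. Before the moves, the diagram in $\Delta$ is reduced. Afterwards it is connected and has the same matching and the same number of triple points, so it is reduced by Theorem~\ref{thm:thurston}(2). This proves the first claim. No reduction applies to a reduced diagram, and the second claim follows.

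Suppose that a diagram in the disk is not connected, and take an innermost component which misses the boundary. If it has no triple point, it can be deleted. Otherwise enclose it in a disk, leaving out a short piece of one outer edge. This disk contains a connected diagram with two endpoints and at least one triple point, which is reducible by Theorem~\ref{thm:thurston}. So an irreducible diagram is connected. By Theorem~\ref{thm:thurston}(3) it is equivalent to a reduced diagram, and hence it is reduced.
\end{proof}

Two arcs in a disk are \emph{linked} if their endpoints alternate on the boundary.

\begin{lemma}\label{lem:aligned}
Let $s,t$ be simple transverse arcs in a disk, running from $s_0,t_0$ to $s_1,t_1$, with no parallel bigon. If the endpoints lie in the cyclic order $s_0,t_0,t_1,s_1$ or in its reverse, then $s$ and $t$ are disjoint.
\end{lemma}

\begin{proof}
Suppose they meet. Their common points come in opposite orders on $s$ and $t$, so the first one on $s$, say $x$, is the last one on $t$. The part of $s$ before $x$ and the part of $t$ after $x$ form a simple arc from $s_0$ to $t_1$, which separates $t_0$ from $s_1$. The two remaining parts meet this arc only at $x$, and by transversality they leave it on the same side. This is a contradiction.
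\end{proof}

\begin{definition}\label{def:tame}\textbf{Tame surfaces.}
A surface with boundary is \emph{tame} if it has the following properties.
\begin{enumerate}
\item[(T1)] Every admissible type without closed strands is the type of an irreducible diagram.
\item[(T2)] An irreducible diagram has no contractible closed strand. If it has no closed strand at all, it is reduced and is determined up to equivalence by its type.
\item[(T3)] Let $p,q,p'$ be consecutive endpoints of the lift of an irreducible diagram $D$ on one boundary component of the universal cover, with $p,p'$ in different orbits. If the lifts at $p$ and $p'$ are linked, then $D$ is equivalent to a diagram in which the strands at $p,q,p'$ run directly into one triple point, with two empty triangles between them. We call this triple point \emph{exposed}.
\item[(T4)] If a lift of a strand of an irreducible diagram $D$ joins two consecutive endpoints on one boundary component, then $D$ is equivalent to a diagram in which this strand is a short arc along the boundary, free of triple points.
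\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:disktame}
The disk is tame.
\end{lemma}

\begin{proof}
Properties (T1) and (T2) follow from Theorem~\ref{thm:thurston} and Lemma~\ref{lem:reduced}. For (T4), add a short arc to a reduced diagram realizing the rest of the matching. The result is reduced, hence equivalent to $D$.

For (T3) we may reverse all strands and assume that $p,p'$ are incoming. The strands starting there are linked, so neither ends at $q$. Exchange $p$ and $p'$ in the matching and realize the new matching by a reduced diagram. In it the strands starting at $p$ and $p'$ are not linked, so they are disjoint by Lemma~\ref{lem:aligned}. Now attach a triple point at $p,q,p'$, which restores the matching of $D$. The two incoming strands meet only at this point. It is the first point on each of them and the last point on the third strand, so it creates no parallel bigon. The new diagram is therefore reduced, and equivalent to $D$.
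\end{proof}

\section{Amalgamation along walls and standard diagrams}\label{sec:walls}

In this Section we fix an admissible type $\tau$ and cut $\Sigma$ into \emph{pieces} along \emph{walls}, in one of two ways.
\begin{enumerate}
\item[(A)] If $\partial\Sigma\neq\emptyset$, the walls are disjoint arcs which avoid the endpoints of the strands and cut $\Sigma$ into disks. Doubling each arc, we arrange that its two sides belong to different pieces.
\item[(B)] If $\Sigma$ is closed, the only wall is a separating simple closed geodesic $\beta$ which crosses every closed geodesic of $\tau$ transversally.
\end{enumerate}
To find $\beta$, apply a high power of a pseudo-Anosov map to any essential separating curve. The images converge to a filling lamination \cite{FLP}, which crosses every closed geodesic.

We assume in this Section that the pieces are tame. In case (A) this is Lemma~\ref{lem:disktame}. In case (B) it is Proposition~\ref{prop:tame} below, whose proof uses only case (A).

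The lifted walls cut $\tS$ into \emph{cells}, which are universal covers of the pieces. The dual graph of this decomposition is a tree. The stabilizer of a lifted wall is trivial in case (A) and infinite cyclic in case (B). Put a diagram in general position with respect to the walls. Its lifts are then divided into \emph{segments}, each contained in one cell, and each lift follows a walk in the tree, its \emph{itinerary}.

The \emph{pattern} of the diagram records the order of the crossing points on each lifted wall and the way in which segments join them. Patterns are identified when they differ by sliding the crossing points equivariantly along the walls. An irreducible diagram of type $\tau$ has no closed strand inside a piece, by (T2) and the choice of $\beta$. Hence (T2) shows that \emph{two irreducible diagrams of type $\tau$ with the same pattern are equivalent}.

\subsection{Exchanges and the removal of returns}

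\begin{lemma}\label{lem:exchange}\textbf{Exchange.}
Let $D$ be irreducible, and let $p,q,p'$ be consecutive crossing points on a lifted wall, with $p,p'$ in different orbits. Suppose that the segments at $p$ and $p'$ in one of the two adjacent cells are linked. Then those in the other cell are not linked. Moreover $D$ is equivalent to the diagram whose pattern is obtained by letting the two lifts trade their positions $p,p'$, equivariantly.
\end{lemma}

\begin{proof}
Expose a triple point by (T3) and push it across the wall by an isotopy. This has the stated effect on the pattern. If the segments were linked on both sides, we could expose a triple point in each of the two pieces. Together they would form a parallel bigon inside a disk, contrary to Lemma~\ref{lem:reduced}.
\end{proof}

A \emph{return} is a segment with both ends on the same lifted wall.

\begin{lemma}\label{lem:return}
Every irreducible diagram of type $\tau$ is equivalent to one without returns, except possibly when $\Sigma$ is closed and $\mathcal C=\emptyset$. In that case it is equivalent to one which crosses $\beta$ in at most two points and has no return with consecutive ends.
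\end{lemma}

\begin{proof}
Among the equivalent diagrams, take those with the fewest crossing points on the walls. Suppose they have returns. Choose among them a diagram and a return, from $p$ to $q$, with the fewest crossing points between $p$ and $q$.

If $p,q$ are consecutive, (T4) allows us to push the return across the wall. This removes two crossing points, which is impossible. So the point $p'$ two steps from $p$ towards $q$ lies strictly between $p$ and $q$. A segment enters the same cell at $p'$. It is not a shorter return, so it ends outside the interval $[p,q]$ and is linked with the given return. If $p,p'$ are in different orbits, an exchange produces a return from $p'$ to $q$, which is again impossible.

Thus $p,p'$ are in the same orbit. This means that we are in case (B) and that $\beta$ has exactly two crossing points. Then the only segment in one of the two pieces is a return, so all itineraries are bounded. By the choice of $\beta$ this forces $\mathcal C=\emptyset$.
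\end{proof}

For the rest of the Section we assume $\mathcal C\ne\emptyset$ in case (B). In a diagram without returns, every itinerary is a path without backtracking, so it is determined by the homotopy class of the strand. No lift is closed, and each lift crosses each lifted wall at most once. A lift of a closed strand follows the axis of an element of $\Gamma$.

\subsection{The natural order}

Two lifts of closed strands are \emph{parallel} if they follow the same axis in the same direction. Distinct axes have no common end. Therefore two lifts which are not parallel have different starting points on the boundary circle of $\tS$, and they cross only finitely many walls together in the same direction.

Fix a lifted wall $W$ and a direction of crossing. The lifts which cross $W$ in this direction start in an interval of the boundary circle with the same ends as $W$. Their \emph{natural order} is the order of their starting points, in which only parallel lifts are tied.

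\begin{lemma}\label{lem:natural}
Every irreducible diagram of type $\tau$ is equivalent to one without returns in which, on each lifted wall and in each direction, the crossing points follow the natural order.
\end{lemma}

\begin{proof}
Remove the returns by Lemma~\ref{lem:return}. Fix $W$ and a direction, and let $F$ be the cell from which the lifts come. These lifts carry two linear orders: by their positions on $W$, and by the points at which they enter $F$. The linked pairs of segments are the inversions between the two orders.

The stabilizer of $W$ preserves both orders, and there are finitely many orbits of inversions. In case (B) this holds because, in both orders, the translates of a segment run from one end of $W$ to the other. If there is an inversion, there is one between lifts that are neighbours on $W$ among those of this direction. They lie in different orbits, since translates are never inverted. Exchanging them removes one orbit of inversions. It does not affect the points of entry into $F$, because the two sides of a wall are different pieces. After finitely many exchanges no inversion is left. We call this \emph{clearing} the wall in the given direction. It changes the order only on that wall and in that direction.

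A \emph{round} clears every wall of $\Sigma$ in both directions. Let two non-parallel lifts cross the walls $W_1,\dots,W_l$ together, in this order. They enter the cell before $W_1$ through different walls or at different points of $\partial\tS$, so clearing $W_1$ always puts them in the natural order. If they are in the natural order on $W_{i-1}$, then clearing $W_i$ puts them in the natural order on $W_i$. Hence from the end of the $i$-th round on, their order is natural on $W_1,\dots,W_i$.

Finally, only finitely many segments join two given lifted walls, since no non-trivial deck transformation preserves both. So there are finitely many orbits of pairs with $l\ge2$. Thus $l$ is bounded, and finitely many rounds suffice.
\end{proof}

\subsection{Parallel lifts}

Let $c$ be a primitive class whose positive powers occur in $\mathcal C$, with multiplicities adding up to $m$. Fix a primitive element $\gamma\in\Gamma$ in the class $c$. Exactly $m$ lifts follow the axis of $\gamma$ in its direction; we call them the \emph{bundle}. In a diagram as in Lemma~\ref{lem:natural} they are consecutive among the lifts of their direction on every wall they cross. Number their positions from left to right.

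In each of the cells $F_1,\dots,F_L$ of one period of the axis, the bundle defines a permutation $w_i\in S_m$, whose inversions are the linked pairs. We multiply permutations in the order in which they are traversed. The cycles of $w_1\cdots w_L$ are the closed strands, and their lengths are the multiplicities. Fix the choice of $\gamma$ and $F_1$ once for each $c$.

Let $\sigma_1,\dots,\sigma_{m-1}$ be the simple transpositions and let $\ell$ be the length function. For a sequence $(a_1,\dots,a_r)$ with sum $m$, let $z(a_1,\dots,a_r)$ be the product, in increasing order, of the $\sigma_i$ with $i\notin\{a_1,a_1+a_2,\dots\}$. Its cycles are consecutive intervals of lengths $a_1,\dots,a_r$, and its length is $m-r$.

\begin{lemma}\label{lem:bundle}
By exchanges inside the bundles we can achieve, for every $c$, that $w_1=z(a_1,\dots,a_r)$ for some sequence $(a_1,\dots,a_r)$ and that $w_2=\dots=w_L=1$.
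\end{lemma}

\begin{proof}
Since $\gamma$ is primitive, the crossing points of the bundle in one period have distinct images in $\Sigma$. Suppose that $\ell(w_i\sigma_j)<\ell(w_i)$. By Lemma~\ref{lem:exchange} we can replace $(w_i,w_{i+1})$ by $(w_i\sigma_j,\sigma_jw_{i+1})$, with indices modulo $L$, and necessarily $\ell(\sigma_jw_{i+1})>\ell(w_{i+1})$. Nothing else in the pattern changes. We may therefore collect all the letters in $F_1$. By carrying letters once around the period, we can then replace $w_1=uv$, where the lengths add, by $vu$, where the lengths add again.

We show by descending induction on $j$ that we can reach $w_1=uz$, where $u\in S_j$ and $z$ is an increasing product of distinct $\sigma_i$ with $i\ge j$. For $j=m$ this is trivial. For the inductive step there is nothing to do if $u\in S_{j-1}$. Otherwise write $u=u'\sigma_{j-1}v$ with $u',v\in S_{j-1}$ and additive lengths. Then $v$ commutes with $z$, so $w_1=u'\sigma_{j-1}zv$, and this can be replaced by $(vu')(\sigma_{j-1}z)$. The case $j=1$ is the statement.
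\end{proof}

\subsection{Standard diagrams}

It remains to determine how the two directions are interleaved on a wall.

\begin{lemma}\label{lem:interleave}
The type $\tau$ determines exactly one interleaving of the two naturally ordered families on each lifted wall which is compatible with a diagram of type $\tau$. With this interleaving each piece receives an admissible type.
\end{lemma}

\begin{proof}
Orient the lifted wall $W$. Let $P$ be the set of crossing points at which a numbering increases along $W$, and let $Q$ be the set of the others.

In case (A), the numbering must stay in $\{0,1\}$ and starts with a value given by $\nu_\partial$. So $P$ and $Q$ alternate, and the first point is prescribed. This arrangement exists because, by admissibility, $|P|-|Q|$ is the difference of the values of $\nu_\partial$ at the two ends of $W$. The boundary of each piece then carries alternating endpoints, and in a disk every matching of these is admissible.

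In case (B), write $P=\{p_i\}$ and $Q=\{q_j\}$, where $i,j\in\Z$ are increasing labels fixed by the natural order. Place these points periodically on $W$, interleaved in any way, and join them by curves with the prescribed itineraries. The function
\[
\psi=\varphi+\sum_s(\eps_s-\eps_{s^*})
\]
is a numbering of these curves. By \eqref{eq:level}, they can be the strands of a diagram of type $\tau$ only if $\psi$ is its numbering.

Let $x\in W$. A lift which does not cross $W$ contributes zero to $\psi(x)$. For a lift which crosses $W$, the value $\eps_s(x)$ is $0$ or $1$ according to the side of the crossing point on which $x$ lies. Consequently
\[
\psi(x)=i(x)-j(x)+k,
\]
where $p_{i(x)}$ and $q_{j(x)}$ are the last points of $P$ and $Q$ before $x$, and the integer $k$ depends only on $\tau$. So $\psi$ takes only the values $0,1$ on $W$ if and only if
\[
p_i<q_{i+k}<p_{i+1}\qquad\text{for all } i .
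\]
This arrangement is periodic, because $\beta$ is separating and is therefore crossed equally often in the two directions. For this arrangement, the restriction of $\psi$ to each piece shows that its type is admissible.
\end{proof}

\begin{definition}\textbf{Standard diagrams.}
The \emph{standard pattern} of a decorated type has no returns, the natural order on every wall, the interleaving of Lemma~\ref{lem:interleave}, and the bundle permutations of Lemma~\ref{lem:bundle} given by the decoration. A \emph{standard diagram} is a diagram with this pattern whose restriction to each piece is irreducible and has no closed strand.
\end{definition}

\begin{proposition}\label{prop:standard}\textbf{The standard form.}
\begin{enumerate}
\item For each decoration of $\tau$ there is a standard diagram. It has type $\tau$ and is unique up to equivalence.
\item Every irreducible diagram of type $\tau$ is equivalent to a standard one.
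\item All standard diagrams of type $\tau$ have the same size and are irreducible.
\item In a standard diagram all lifts are simple. Parallel lifts of different strands are disjoint, and the decoration lists the multiplicities of these strands from left to right.
\item A standard diagram is reduced if and only if it has no multiple strand.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fill the pieces using Lemma~\ref{lem:interleave} and (T1). Uniqueness follows from (T2). In case (B) the numberings $\nu_D$ and $\psi$ agree on $\beta$, hence everywhere, so the level is $\varphi$.

(2) This follows from Lemmas~\ref{lem:natural}, \ref{lem:bundle} and~\ref{lem:interleave}.

(3) By (T3), the last letter of a non-trivial bundle permutation can be exposed at the wall through which the bundle leaves $F_1$. Cut this triple point off. The diagram left in the piece is irreducible, and its pattern has lost this letter. Repeating the operation, we reach the pattern in which all bundle permutations are trivial, and this pattern depends only on $\tau$. By (T2) it determines the number $T_0$ of the remaining triple points. So the standard diagram has $T_0+\sum(a-1)$ triple points, where $a$ runs over the multiplicities of the closed strands. This number does not depend on the decoration. If a standard diagram were not irreducible, it could be reduced to an irreducible diagram of type $\tau$ and smaller size, contrary to (2).

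(4) By (T2) the diagram in each cell is reduced, and a lift visits each cell at most once. So lifts are simple. Two unlinked segments which leave a cell through the same wall are disjoint, by Lemma~\ref{lem:aligned}. This applies in every cell to parallel lifts of different strands, since the cycles of $z(a_1,\dots,a_r)$ are consecutive intervals.

(5) A multiple strand has two parallel lifts which are linked in infinitely many cells, and these form parallel bigons. Suppose there is no multiple strand, and consider two lifts. There is no parallel bigon inside a single cell, so assume that they share several cells. These form a path in the tree. If the lifts traverse it in opposite directions, their common points in different cells come in opposite orders. If they traverse it in the same direction, then they are unlinked, hence disjoint, in every cell which they leave through the same wall. So they meet in at most one cell. In neither case is there a parallel bigon.
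\end{proof}

\section{Proof of the classification theorem}\label{sec:proof}

We first discharge the assumption made in case (B).

\begin{proposition}\label{prop:tame}
Every compact connected oriented surface with non-empty boundary is tame.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:standard} in case (A). Together with Lemma~\ref{lem:reduced} it gives (T1) and (T2).

For (T3), reverse all strands if necessary so that the lifts end at $p$ and $p'$. The interval $[p,p']$ projects to a proper arc of a boundary circle. Choose the walls disjoint from this arc, and pass to a standard diagram. Then $p,q,p'$ lie on the boundary of one cell. The two lifts enter this cell in the order of their starting points. This is clear unless they enter through the same wall, and in that case it is the natural order. So their segments in the cell are linked, and we apply (T3) in the corresponding disk.

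For (T4), choose the walls disjoint from the boundary interval between the two endpoints. In a standard diagram the strand then crosses no wall, and we apply (T4) in the disk which contains it.
\end{proof}

Thus Proposition~\ref{prop:standard} holds on closed surfaces as well. Next we treat the types which it leaves out. If $\mathcal C=\emptyset$, the level is a constant.

\begin{proposition}\label{prop:exceptional}\textbf{Diagrams with only contractible strands.}
Let $\Sigma$ be closed. For each $\varphi\in\Z$ there is exactly one equivalence class of irreducible diagrams of type $(\emptyset,\varphi)$. Its diagrams are empty if $\varphi\in\{0,1\}$, and they have exactly one strand otherwise.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:return}. If $\beta$ is not crossed, the diagram is empty by (T2), and $\varphi=\nu_D\in\{0,1\}$.

Otherwise there are two crossing points and a single strand. A lift $s$ of it consists of two returns with the same ends on a lifted wall $W$. These ends enclose $2h+1$ of the intervals into which the crossing points divide $W$, with $h\ge1$. On $W$, the winding number $\eps_s$ vanishes outside these intervals and equals a constant $e=\pm1$ on them. The pair $(h,e)$ determines the pattern, and hence the equivalence class.

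Only the translates of $s$ along $W$ contribute to \eqref{eq:level} on $W$. The first enclosed interval is enclosed by $h+1$ of them. On it $\nu_D=1$ if $e=1$, and $\nu_D=0$ if $e=-1$. So $\varphi=-h$ in the first case and $\varphi=h+1$ in the second. Thus $\varphi$ determines $(h,e)$, which proves uniqueness.

For existence, draw a contractible curve with the pattern $(h,e)$. The numbering $\varphi+\sum\eps_s$ takes only the values $0,1$ on $\beta$, so both pieces have admissible types. Fill them by (T1) and reduce the resulting diagram.
\end{proof}

It remains to see that different decorations give different classes. We use the following theorem of Guillermou, Kashiwara and Schapira \cite[Section 3]{GKS}. Let $h$ be the time-one map of a compactly supported contact isotopy of the cosphere bundle of a manifold $X$. Then the bounded derived category of sheaves of $\Q$-vector spaces on $X$ has an autoequivalence $\Phi$ which transforms microsupports in the cosphere bundle by $h$, and which does not change sheaves outside a compact subset of $X$.

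\begin{lemma}\label{lem:order}
Let two oriented closed curves in an open annulus $X$ move by a regular homotopy during which no two distinct points of the curves ever have the same position and direction. Suppose that at the beginning and at the end the curves are simple, disjoint and isotopic to the oriented core. Then the same curve is on the left at both times.
\end{lemma}

\begin{proof}
The one-sided conormals of the curves move by a Legendrian isotopy, which extends to a compactly supported contact isotopy. Let $U,V$ be the open regions to the left of the two initial curves, and let $U',V'$ be those for the final curves. Choose the side of the conormals so that they are the microsupports of the sheaves $\Q_U$ and $\Q_V$.

The object $\Phi(\Q_U)$ has the microsupport of $\Q_{U'}$. It is $\Q$ near the left end of $X$ and $0$ near the right end. Hence it is isomorphic to $\Q_{U'}$, and likewise $\Phi(\Q_V)\cong\Q_{V'}$. Now $R\mathrm{Hom}(\Q_U,\Q_V)$ has cohomology $H^*(U)\ne0$ if $U\subset V$, and $H^*(U,U\setminus V)=0$ if $V\subset U$. Since $\Phi$ preserves $R\mathrm{Hom}$, we have $U\subset V$ if and only if $U'\subset V'$.
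\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reductions decrease the size, so every diagram can be transformed into an irreducible one of the same type. By Propositions~\ref{prop:standard} and~\ref{prop:exceptional}, all irreducible diagrams of a given type have the same size, which is therefore the minimum. Conversely, a diagram of minimal size is irreducible. This proves (1). The same two Propositions and Lemma~\ref{lem:reduced} give (3) and (4).

For (2) it only remains to show that equivalent standard diagrams have the same decoration. A move can be carried out by a regular homotopy in which the horizontal strands remain graphs over the horizontal axis and the vertical strands remain graphs over the vertical axis. The two strands of each pair have opposite directions, so two strands are never tangent with the same direction. The same is then true along a whole sequence of moves and isotopies, and along its lift to any cover.

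Consider the bundle of $\gamma$, and let $N$ be a common multiple of its multiplicities. Let $X$ be the quotient of the interior of $\tS$ by $\gamma^N$, an open annulus. By Proposition~\ref{prop:standard}(4), two lifts in the bundle which belong to different strands project to disjoint simple closed curves in $X$, both at the beginning and at the end of the sequence. By Lemma~\ref{lem:order} they keep their order from left to right. So the sequence of multiplicities is unchanged.
\end{proof}

\section{Consequences for plabic graphs and networks}\label{sec:plabic}

In this Section we translate Theorem~\ref{thm:main} back to graphs. The \emph{imbalance} $\delta(D)$ of a diagram on a closed surface is the total Euler characteristic of its black regions minus the number of its triple points. For $D=D(G)$ it is the number of black vertices of $G$ minus the number of white ones.

\begin{proposition}\label{prop:imbalance}\textbf{Level and imbalance.}
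For a reduced diagram on a closed surface of genus $g\ge2$,
\begin{equation}\label{eq:imbalance}
\delta(D)=\frac1{2\pi}\int_\Sigma(\varphi_D-1)\,dA .
\end{equation}
Consequently, for any non-empty null-homologous multiset $\mathcal C$ of primitive classes, the imbalances of the reduced diagrams with strands $\mathcal C$ form one full residue class modulo $2g-2$. Each value is taken by exactly one equivalence class.
\end{proposition}

\begin{proof}
Let $F$ be the union of the faces and let $T$ be the number of triple points. The three face angles at a triple point add up to $\pi$. So the Gauss--Bonnet formula gives
\[
2\pi(\chi(F)-T)=\int_D\kappa\,-\mathrm{Area}(F),
\]
where $\kappa$ is the geodesic curvature of the strands. Each strand lifts to a simple closed curve in the annular cover defined by its class. Apply Gauss--Bonnet to the annuli which this curve and the core geodesic bound with a fixed curve far to the left. The difference shows that the total curvature of the strand is the integral of $\eps_s-\eps_{s^*}$ over that cover. Summing over the strands, we get
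\[
2\pi(\chi(F)-T)=-\int_\Sigma\varphi_D\,dA .
\]
Since $\chi(\Sigma)=(\chi(F)-T)+\delta(D)$ and $\mathrm{Area}(\Sigma)=-2\pi\chi(\Sigma)$, this is \eqref{eq:imbalance}.

The geodesics in the classes $\mathcal C$ have a numbering because $\mathcal C$ is null-homologous. Adding $1$ to it increases the right-hand side of \eqref{eq:imbalance} by $2g-2$. The last statements now follow from Theorem~\ref{thm:main}.
\end{proof}

In particular, the classes of non-empty reduced diagrams of imbalance zero correspond bijectively to the non-empty finite multisets of oriented primitive closed geodesics which have a numbering of mean zero. In higher genus these multisets play the role that Newton polygons play on the torus.

\begin{corollary}\label{cor:plabic}\textbf{Classification of reduced plabic graphs.}
Let $G$ and $G'$ be reduced plabic graphs on $\Sigma$ with the same boundary vertices.
\begin{enumerate}
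\item If $\partial\Sigma\ne\emptyset$, they are related by Postnikov's moves (M1)--(M3) if and only if their zig-zag paths represent the same multiset of homotopy classes.\item If $\Sigma$ is closed of genus $g\ge2$, they are so related if and only if, in addition, the number of black vertices minus the number of white vertices is the same for both.
\end{enumerate}
\end{corollary}

\begin{proof}
The moves preserve these data. Conversely, the data determine the type. Indeed $\nu_{D(G)}$ equals $1$ on $\partial\Sigma$ except next to the boundary vertices, and in the closed case the imbalance determines the level by \eqref{eq:imbalance}. Now apply Theorem~\ref{thm:main} and Remark~\ref{rem:dict}.
\end{proof}

Finally we put weights on the edges. A dimer configuration covers each internal vertex exactly once and each boundary vertex at most once. Orient its edges from white to black. Its difference with a reference configuration then has a class $h\in H_1(\Sigma,\partial\Sigma;\Z)$. Let $Z_G(J,h)$ be the sum of the weights of the configurations of class $h$ which cover the set $J$ of boundary vertices. In the disk these partition functions are the Pl\"ucker coordinates of the boundary measurement.

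\begin{corollary}\textbf{Independence of the graph.}
Let $G$ and $G'$ be reduced plabic graphs of the same type which have dimer configurations. There is a subtraction-free birational map between their spaces of edge weights modulo gauge which is a composition of square moves and is bijective on positive weights. It preserves the family $Z_G(J,h)$ up to a common factor and a fixed shift of $h$. Hence the projective set of these families, as the weights range over the positive numbers, depends only on the type, up to such a shift.
\end{corollary}

\begin{proof}
Connect $G$ to $G'$ by Corollary~\ref{cor:plabic}. Each move acts on the weights by Postnikov's invertible subtraction-free formulas \cite{Pos,GK}. These multiply all the partition functions of the disk in which the move takes place by one common factor. Configurations which agree outside that disk are homologous, so the same factor appears in every $Z_G(J,h)$.
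\end{proof}

\end{document}
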